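\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}

\title{The Complexity of Ramsey Arrowing via Unique Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed graphs $H_1,\dots,H_r$, the arrowing problem asks whether every $r$-colouring of the edges of a given graph contains, for some $j$, a copy of $H_j$ in colour $j$. Burr proved in 1990 that the two-colour problem is coNP-complete for 3-connected graphs; for graphs of lower connectivity, only special cases have been classified. We prove that the problem is coNP-complete whenever each of the graphs has an edge and at least two of them contain a cycle. In particular, deciding whether a graph is Ramsey for a fixed graph $H$ is coNP-complete for every number $r\geq 2$ of colours, unless $H$ is a forest. The proof transfers the unique interpolation method of Bodirsky and Bodor from constraint satisfaction to forbidden subgraphs, using the girth Ramsey theorem of Reiher and R\"odl.
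\end{abstract}

\section{Introduction}
A graph $G$ \emph{arrows} $(H_1,\dots,H_r)$, written $G\to(H_1,\dots,H_r)$, if for every colouring of its edges with colours from $[r]:=\{1,\dots,r\}$ there is a $j$ such that the edges of colour $j$ contain a copy of $H_j$. All graphs are finite and simple, and copies need not be induced. For fixed $H_1,\dots,H_r$, the \emph{arrowing problem} is to decide this relation for a given $G$. The problem is in coNP, and its classification goes back to Burr~\cite{Burr}; see~\cite{HHR,Hassan} for recent accounts. For two colours, the known results include the following.
\begin{enumerate}
\item The problem is coNP-complete if each of $H_1,H_2$ is 3-connected or a triangle, and it is in P if both are stars~\cite{Burr}. The case of two triangles appears in the list of Garey and Johnson~\cite{GJ}.
\item If $H_1$ and $H_2$ are paths, it is coNP-complete, apart from a few cases with short paths that are in P~\cite{HHR}.
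\item If $H_1$ is the path with two edges and $H_2$ is 2-connected, it is coNP-complete, unless $H_2$ is a triangle, in which case it is in P~\cite{Hassan}.
\end{enumerate}
To our knowledge, the complexity has remained open for general 2-connected graphs, even when $H_1=H_2$. The hardness proof in (1) glues gadgets along edges, and 3-connectivity guarantees that this creates no new copies of $H_1$ or $H_2$. The guarantee fails for graphs with smaller separators.

We show that no connectivity assumption is needed: \emph{if every $H_j$ has an edge and at least two of the $H_j$ contain a cycle, then the arrowing problem is coNP-complete} (Theorem~\ref{thm:main}). By (3), one graph with a cycle does not suffice, unless P${}={}$NP.

Our method comes from the work of Bodirsky and Bodor~\cite{BB} on constraint satisfaction problems (CSPs) over infinite domains. By Ramsey's theorem, every polymorphism interpolates a \emph{canonical} one, which acts on a finite set of types. Hardness of the resulting finite problem does not automatically carry over, because a polymorphism may have different canonical behaviours in different places. Their \emph{unique interpolation property (UIP)} says that all these behaviours agree on the information that matters for hardness. They show that it suffices to verify it for binary operations, by changing one part of a configuration at a time.

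Arrowing is not the complement of a CSP: a single edge and a large complete bipartite graph are homomorphically equivalent, but only the latter arrows $(C_4,C_4)$. So the theorems of~\cite{BB} do not apply, and we have to rebuild the method. We introduce a \emph{width} for graphs with the property that colourings which stay below the width survive gluing along edges. We prove a canonisation lemma that preserves such colourings. We then verify a version of the UIP for binary behaviours, and turn it into a reduction in which no two gadgets share more than an edge.

\subsection*{Related Work}
The gadgets behind (1) are the \emph{signal senders} of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}, constructed for 3-connected graphs in~\cite{BNR}; see~\cite{RS,BL} for more colours. We do not construct signal senders. In our reduction no individual edge carries the value of a variable.

The closest recent work is by Barsukov, Feller, Hadek, and Perinti~\cite{BFHP}, who prove a P versus NP-complete dichotomy for edge-colouring problems whose forbidden patterns are coloured cliques. They also combine Ramsey theory with large variable gadgets, and our comparison of two layers through the edges between them is a form of their \emph{cut-homotopies}. Barsukov, Mottet, and Perinti~\cite{BMP} treat monochromatic cliques and odd cycles that are forbidden as homomorphic images. Neither result covers even cycles or general 2-connected graphs. The idea behind the UIP appears already in~\cite{BM}.

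The one deep result that we use is the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. Our probabilistic arguments are variants of classical ones~\cite{EH,NR,FV}.

\subsection*{Outline}
Sections~\ref{sect:dec}, \ref{sect:ramsey}, and~\ref{sect:can} introduce decompositions, the required Ramsey theory, and canonical colourings. The results are stated in Section~\ref{sect:results}. We verify the UIP in Section~\ref{sect:uip} and give the reduction in Section~\ref{sect:red}.

\section{Decompositions}\label{sect:dec}
Throughout, $H_1,\dots,H_r$ are fixed graphs, each with at least one edge. We assume that $H_1,\dots,H_q$ contain a cycle, where $q\geq2$, and that the others are forests. Let $n$ be the maximal number of vertices of an $H_j$, and let $\cS$ be the class of graphs that are isomorphic to a subgraph of some $H_j$.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} $B\subseteq V(G)$ to every node of a tree so that every edge lies within a bag and the bags containing any given vertex form a non-empty subtree. An \emph{adhesion set} is the intersection of two adjacent bags. The \emph{edges of} $B$ are those of the induced subgraph $G[B]$. The \emph{torso} of $B$ is $G[B]$ together with an edge on each two-element intersection of $B$ with an adjacent bag.

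\begin{definition}
A \emph{decomposition} is a tree-decomposition whose adhesion sets have at most two elements and whose torsos are in $\cS$. The \emph{width} $s_j$ of $H_j$ is the least $s$ such that $H_j$ has a decomposition with at most $s$ edges in every bag.
\end{definition}

Two graphs \emph{meet simply} if they have at most one common vertex, or if their common vertices form an edge of both. We use two immediate facts.
\begin{itemize}
\item[(D1)] Intersecting all bags with the vertex set of a subgraph gives a decomposition of the subgraph.
\item[(D2)] Decompositions of two graphs that meet simply can be joined to a decomposition of the union, by linking two bags that contain the intersection. This changes neither the edges nor the torso of any bag.
\end{itemize}
By (D2), a forest has a decomposition with at most one edge per bag.

A graph in $\cS$ is \emph{prime} if each of its decompositions has a bag containing all vertices. A prime graph with at least three vertices is 2-connected. Let $k$ be the maximal number of edges of a prime graph. A decomposition is \emph{prime} if every bag induces a prime graph and every two-element adhesion set is an edge.

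\begin{lemma}\label{lem:prime}
Every graph in $\cS$ is a subgraph of a graph with a prime decomposition. Moreover, $k\geq3$, we have $2\leq s_j\leq k$ for all $j\leq q$, and $s_j=k$ for some $j\leq q$.
\end{lemma}
\begin{proof}
The first statement is shown by induction on the number of vertices. If $F\in\cS$ is not prime, choose a decomposition in which no bag contains all vertices. The torsos are in $\cS$, so each is a subgraph of a graph with a prime decomposition. Glue these graphs along the adhesion sets, using (D2). By (D1), it follows that $s_j\leq k$.

Consider a decomposition of a cycle $C$, and repeatedly delete leaf bags that are contained in their neighbour. Then there is a bag that either contains $V(C)$, or is a leaf with a vertex $v$ that lies in no other bag. In both cases this bag has at least two edges, so $s_j\geq2$ for $j\leq q$ by (D1).

Suppose that this bag does not contain $V(C)$. Walking along $C$ from $v$ in both directions, we reach two distinct vertices of the adhesion set. Hence the torso contains a cycle shorter than $C$. It follows that a shortest cycle in $\cS$ is prime, and $k\geq 3$.

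Finally, a prime graph with $k$ edges contains a cycle and is a subgraph of some $H_j$. By (D1), it lies within one bag of every decomposition of $H_j$, so $s_j=k$.
\end{proof}

We number the colours so that $k=s_1\geq s_2\geq\dots\geq s_q\geq2$. For every $j\in[r]$ we fix a graph $G_j\supseteq H_j$ with a decomposition. If $s_j=k$, we take a graph with a prime decomposition. Otherwise, we take $G_j=H_j$ with a decomposition that attains the width. So every bag of $G_j$ has at most $s_j$ edges, and we call it \emph{full} if it has exactly $s_j$ edges.

A set of edges of $G_j$ is a \emph{transversal} if it contains at most one edge of every bag and exactly one edge of every full bag. Given an independent set $U$ of vertices, a \emph{cut edge} is an edge with an endpoint in $U$.

\begin{lemma}\label{lem:shape}
For every $j\leq q$, the graph $G_j$ has an independent set $U$ and a transversal $Z$ of cut edges. If $s_j=k$, then there are further transversals $X,Y$ such that $X,Y,Z$ are pairwise disjoint and $Y$ contains no cut edge.
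\end{lemma}
\begin{proof}
Root the decomposition. A vertex of a bag is \emph{new} if it is not in the parent bag, and an edge of a bag is \emph{new} if it has a new endpoint. Every vertex and every edge is new in exactly one bag, and a bag has at most one edge that is not new, its \emph{old edge}.

We process the bags from the root downwards. If a bag is not full, or has an old edge that is in $Z$, we do nothing. Otherwise, if some new edge has an endpoint in $U$, we put one such edge into $Z$. If none has, we choose a new edge, which exists since $s_j\geq2$; we put it into $Z$ and one new endpoint of it into $U$. Then $U$ is independent and $Z$ is a transversal of cut edges.

Now let $s_j=k$, so that the full bags are 2-connected. An adhesion set contains at most one vertex of $U$, because it is an edge if it has two elements. If a full bag inherits a vertex of $U$ from its parent, then this vertex lies on a new edge, and no vertex is added to $U$. So every full bag contains exactly one vertex of $U$.

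If $k=3$, every bag is a triangle or has at most one edge. Let $Y$ consist of all edges that are not cut edges, and $X$ of all cut edges outside $Z$. If $k\geq4$, a full bag has at least four vertices, and stays connected when its vertex from $U$ is deleted. So it has at least two edges that are not cut edges, and one of them is new. Going downwards, we add such an edge to $Y$ in every full bag that has no old edge in $Y$. We construct $X$ in the same way, using that a full bag has at least $k-3\geq1$ new edges outside $Y\cup Z$.
\end{proof}

\begin{definition}
A graph with edges coloured from $[q]$ is \emph{light} if it has a decomposition in which, for all $i\in[q]$, every bag has fewer than $s_i$ edges of colour $i$. It is \emph{locally light} if all its subgraphs with at most $n$ vertices are light.

An \emph{$m$-labelled} graph has its edges labelled by tuples from $[q]^m$. It is \emph{(locally) light} if this holds for each of the $m$ colourings given by the coordinates.
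\end{definition}

By (D1), light graphs are locally light, and a locally light graph has no copy of $H_i$ in colour $i$. By (D2), a union of two light graphs that meet simply is light.

\section{Ramsey Theory}\label{sect:ramsey}
A family of graphs is a \emph{forest} if it can be enumerated so that every member meets the union of the earlier members simply.

\begin{theorem}[Reiher and R\"odl~\cite{RR}]\label{thm:RR}
For every graph $F$ and all $c,g\in\mathbb N$ there is a graph with a family $\cF$ of copies of $F$ such that
\begin{itemize}
\item for every colouring of the edges with $c$ colours, some member of $\cF$ is monochromatic, and
\item every $\mathcal N\subseteq\cF$ with $2\leq|\mathcal N|\leq g$ can be extended to a forest by adding at most $|\mathcal N|-2$ members of $\cF$.
\end{itemize}
\end{theorem}

In particular, any two members of $\cF$ meet simply. We also need a standard fact in the style of~\cite{EH}. Cycles in hypergraphs are Berge cycles, including those of length two.

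\begin{lemma}\label{lem:hyper}
For all $a,b,g\geq1$ there is a hypergraph on $L'\cup R'$, where $L'$ and $R'$ are disjoint sets of the same even size, with the following properties. Every hyperedge has $a$ vertices in $L'$ and $b$ vertices in $R'$. There is no cycle of length at most $g$. The union of any half of $L'$ and any half of $R'$ contains a hyperedge.
\end{lemma}
\begin{proof}
Let $|L'|=|R'|=2N$ for a large $N$, let $\varepsilon=1/(2g)$, and include every possible hyperedge independently with probability $N^{1-a-b+\varepsilon}$. The expected number of cycles of length at most $g$ is $O(\sqrt N)$. There are at most $16^N$ pairs of halves, so by the Chernoff bound, with high probability each pair spans $\Omega(N^{1+\varepsilon})$ hyperedges. Delete one hyperedge from every short cycle.
\end{proof}

To \emph{enlarge} the members of a family means to add edges and new vertices to each of them, where different members get different new vertices. If any two members meet simply, then no added edge belongs to another enlarged member.

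\begin{definition}
A family of subgraphs of a labelled graph is \emph{free} if
\begin{itemize}
\item[(F1)] its members are locally light,
\item[(F2)] any two members meet simply, and
\item[(F3)] for every coordinate, if the members are coloured by this coordinate and enlarged to locally light coloured graphs, then the union of the enlarged members is locally light.
\end{itemize}
\end{definition}

The union of a free family is locally light, and subfamilies of free families are free. If the members of a free family are enlarged to locally light labelled graphs, the result is again free.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item A family with \textup{(F1)} and \textup{(F2)} is free if every subfamily with at most $n^2$ members is contained in a subfamily that is a forest.
\item If $\cF$ is free and every $F\in\cF$ is the union of a free family $\cF_F$, then $\bigcup_{F\in\cF}\cF_F$ is free.
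\end{enumerate}
\end{lemma}
\begin{proof}
(1) Enlarge the members as in (F3), and let $N$ be a set of at most $n$ vertices of the union. Choose at most $n^2$ members whose enlargements cover the edges within $N$, and extend them to a forest. The enlarged members of this forest form a forest, and so do their subgraphs induced on $N$. These subgraphs are light, so their union is light. Up to isolated vertices, it is the graph induced on $N$.

(2) If both ends of an edge of $F$ lie in a member of $\cF_F$, then the edge belongs to that member, by (F2) for $\cF_F$. Together with (F2) for $\cF$, this gives (F2). For (F3), apply (F3) first to each $\cF_F$ and then to $\cF$.
\end{proof}

\section{Canonical Colourings}\label{sect:can}
A labelled graph is \emph{layered} if every vertex is assigned a \emph{layer}. The \emph{type} of an edge consists of its label and the set of layers of its endpoints. Copies of such graphs are required to preserve labels and layers. A colouring is \emph{canonical} on a copy if edges of the same type have the same colour. The resulting map from types to colours is its \emph{behaviour}.

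\begin{lemma}[Canonisation]\label{lem:canon}
For every locally light, layered, labelled graph $B$ and every $c$ there is a free family of copies of $B$ such that every colouring of its union with $c$ colours is canonical on some member.
\end{lemma}
\begin{proof}
Fix a type $\tau$. Let $F$ be the subgraph of $B$ formed by the edges of type $\tau$ and their endpoints.

\medskip\noindent{\bf Claim.} There is a free family of copies of $F$ such that every $c$-colouring of its union has a monochromatic member.

If $\tau$ involves one layer, we apply Theorem~\ref{thm:RR} with $g=n^2$, give all vertices this layer and all edges the label of $\tau$, and use Lemma~\ref{lem:free}(1).

Now suppose that $\tau$ involves two layers $p\neq p'$, so that $F$ is bipartite with a side $L$ in layer $p$ and a side $R$ in layer $p'$. Take the hypergraph from Lemma~\ref{lem:hyper} for $|L|$, $|R|$, and $n^2$. On every hyperedge place a copy of $F$ with $L$ in $L'$ and $R$ in $R'$, and let $F'$ be the resulting graph. These copies form a free family by Lemma~\ref{lem:free}(1). In every linear order of $L'\cup R'$, the lower half of one side precedes the upper half of the other. Hence,
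\begin{equation}\label{eq:order}
\text{in some copy of $F$, all of $L$ precedes all of $R$, or vice versa.}
\end{equation}

Apply Theorem~\ref{thm:RR} to $F'$, with $c^2$ colours and $g=n^2$, and let $G$ be the resulting graph. Let $\hat G$ be the graph on $V(G)\times\{p,p'\}$ with the two edges $(u,p)(v,p')$ and $(u,p')(v,p)$ for every edge $uv$ of $G$, all carrying the label of $\tau$. Every copy of $F'$ has two disjoint lifts to $\hat G$. The \emph{proper} lift has $L'$ in layer $p$, and the other one has $L'$ in layer $p'$. All lifts are locally light, and any two of them meet simply. The lifts of the members of a forest form a forest. So the family of all lifts is free, and hence so is the family of proper lifts. By Lemma~\ref{lem:free}(2), the copies of $F$ within the proper lifts form a free family.

Given a $c$-colouring of their union, extend it arbitrarily to $\hat G$, and fix a linear order on $V(G)$. Colour the edge $uv$ of $G$, where $u<v$, by the pair of colours of $(u,p)(v,p')$ and $(u,p')(v,p)$. Some copy of $F'$ is monochromatic. It contains a copy of $F$ as in~\eqref{eq:order}, and the proper lift of that copy is monochromatic. This proves the claim.

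\medskip
Enlarging every copy of $F$ to a copy of $B$ gives a free family such that, for every $c$-colouring, the edges of type $\tau$ have the same colour in some member. Its union is locally light and has the same edge types as $B$. We repeat the construction with this union in place of $B$, for each of the remaining types. The copies of $B$ obtained in the end form a free family by Lemma~\ref{lem:free}(2), and retracing the steps gives a canonical member.
\end{proof}

\section{Results}\label{sect:results}

\begin{theorem}\label{thm:main}
Let $H_1,\dots,H_r$ be graphs with at least one edge, at least two of which contain a cycle. Then deciding $G\to(H_1,\dots,H_r)$ is coNP-complete. This remains true for input graphs $G$ whose maximum degree is bounded by a suitable constant.
\end{theorem}

The theorem rests on two statements about the behaviours of colourings that have no $H_j$ in colour $j$. These behaviours take the place of the canonical polymorphisms in~\cite{BB}.

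\begin{definition}
A function $f\colon[q]^m\to[r]$ is \emph{admissible} if there is no $j\in[r]$ and light $m$-labelling of $G_j$ such that $f$ maps all its labels to $j$.

A pair $(f,\varphi)$ of functions $[q]^2\to[r]$ is \emph{admissible} if there is no $j\in[r]$, independent set in $G_j$, and light $2$-labelling of $G_j$ such that $\varphi$ maps the labels of all cut edges to $j$ and $f$ maps the labels of all other edges to $j$.
\end{definition}

If $(f,\varphi)$ is admissible, then so is $f$, as the independent set may be empty. For a binary function $f$ we put
\[
\val(f):=1 \ \text{ if } f(2,1)\neq f(1,1), \qquad \val(f):=0 \ \text{ otherwise.}
\]
For a ternary function $f$ we define the binary minors
\[
f_1(a,b):=f(a,b,b),\qquad f_2(a,b):=f(b,a,b),\qquad f_3(a,b):=f(b,b,a).
\]
The first statement says that $\val$ acts like a minor-preserving map to the projections.

\begin{proposition}\label{prop:one}
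If $f\colon[q]^3\to[r]$ is admissible, then $\val(f_t)=1$ for exactly one $t\in\{1,2,3\}$.
\end{proposition}

The second statement is our form of the UIP. It implies that the behaviours on two layers have the same value if each forms an admissible pair with the behaviour on the edges between them.

\begin{proposition}[Unique interpolation]\label{prop:uip}
If $(f,\varphi)$ is admissible, then $\val(f)=\val(\varphi)$.
\end{proposition}

\section{Verification of the UIP}\label{sect:uip}
For every $j\leq q$ we fix the sets from Lemma~\ref{lem:shape}. All labellings in this section are light by virtue of the fixed decomposition of $G_j$.

\begin{lemma}\label{lem:light}
Let $j\leq q$. The following labellings of $G_j$ are light.
\begin{enumerate}
\item The edges in $Z$ have label $b$, and every other edge has a label $a$, depending on the edge, such that in each coordinate $t$ either $s_{a_t}>s_j$, or $s_{a_t}=s_j$ and $a_t\neq b_t$.
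\item All cut edges have label $b$ and all other edges have label $a$, where in each coordinate $t$ we have $a_t\neq b_t$, $s_{a_t}\geq s_j$, and either $s_{b_t}>s_j$ or $s_{b_t}=s_j=k$.
\item We have $s_j=k$, and in each coordinate the edges of one of $X,Y,Z$ have a colour other than $1$, while all remaining edges have colour $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A colour $i$ causes no problem if $s_i>s_j$, or if it occurs only on one transversal, or if $s_i=s_j$ and it misses an edge of every full bag. One of these applies to every colour that occurs. In (2) we use that every full bag has a cut edge, and also an edge of $Y$ if $s_j=k$.
\end{proof}

For $i\in[q]$, we write $\bar i$ for the label $(i,\dots,i)$.

\begin{lemma}\label{lem:frame}
Let $f$ be admissible, and put $h(i):=f(\bar i)$.
\begin{enumerate}
\item The values of $f$ are in $[q]$. If $(f,\varphi)$ is admissible, then so are the values of $\varphi$.
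\item The map $h$ is a permutation of $[q]$, and $s_{h(i)}=s_i$ for all $i$.
\item If all entries of a label $a$ are in $\{1,i\}$, then $f(a)\in\{h(1),h(i)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $j>q$, the graph $G_j$ is a forest with at most one edge per bag, so every constant labelling is light. For $\varphi$, choose the independent set so that all edges are cut edges.

(2) If $s_j<s_i$, then labelling all of $G_j$ by $\bar i$ is light. Hence $s_{h(i)}\geq s_i$. If $s_{h(i)}=s_i$ and $l\neq i$, then Lemma~\ref{lem:light}(1), with $j=h(i)$, $a=\bar i$, and $b=\bar l$, shows that $h(l)\neq h(i)$. So $h$ permutes the colours of the largest width, and maps no other colour to one of them. The statement follows by repeating this for the next largest width, and so on.

(3) For $l\notin\{1,i\}$, label $Z$ by $a$ and the rest of $G_{h(l)}$ by $\bar l$. This is light by Lemma~\ref{lem:light}(1), so $f(a)\neq h(l)$.
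\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $e_t$ be the label with $2$ in coordinate $t$ and $1$ elsewhere. Then $\val(f_t)=1$ if and only if $f(e_t)\neq h(1)$, and by Lemma~\ref{lem:frame}(3) this means $f(e_t)=h(2)$.

In $G_{h(1)}$, label $X,Y,Z$ by $e_1,e_2,e_3$, and all other edges by $\bar1$. This is light by Lemma~\ref{lem:light}(3). So $f(e_t)\neq h(1)$ for some $t$.

Suppose that there are two such $t$, say $f(e_1)=f(e_2)=h(2)=:j$. If $s_2<k$, label $Z$ by $e_2$ and the rest of $G_j$ by $e_1$; this is light by Lemma~\ref{lem:light}(1). If $s_2=k$, label $Y$ by $e_1$, $Z$ by $e_2$, and the rest by $\bar2$. In each coordinate, colour $1$ then occurs at most twice per bag, and at least once in every full bag. Since $k\geq3$, this labelling is light as well. In both cases $f$ maps all labels to $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uip}]
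Let $h$ be as in Lemma~\ref{lem:frame}, and call the colour $h(1)$ \emph{red}. The function $(a,b,c)\mapsto f(a,b)$ is admissible. By Proposition~\ref{prop:one}, exactly one of $f(2,1)$ and $f(1,2)$ is red. It suffices to prove that
\begin{equation}\label{eq:goal}
\text{if $f(1,2)$ is red, then $\varphi(1,1)$ and $\varphi(1,2)$ are red and $\varphi(2,1)$ is not.}
\end{equation}
Indeed, in this case both values are $1$. If instead $f(2,1)$ is red, we apply~\eqref{eq:goal} with the two coordinates exchanged, and both values are $0$. So suppose that $f(1,2)$ is red.

\medskip\noindent{\bf Claim 1.} $\varphi(1,1)$ is red.

Otherwise, $\varphi(1,1)=h(i)$ for some $i\neq1$. Label the cut edges of $G_{h(i)}$ by $(1,1)$ and the other edges by $(i,i)$. This is light by Lemma~\ref{lem:light}(2), contradicting admissibility.

\medskip\noindent{\bf Claim 2.} For all $i\neq1$ we have $f(i,1)=h(i)$, and $\varphi(i,1)$ is not red.

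In $G_{h(1)}$, label $Z$ by $(i,1)$, $Y$ by $(1,2)$, and all other edges by $(1,1)$. This is light by Lemma~\ref{lem:light}(3). As $f$ is admissible, $f(i,1)$ is not red, and so it equals $h(i)$ by Lemma~\ref{lem:frame}(3). Recall that $Z$ consists of cut edges and that $Y$ contains none. By Claim~1 and the admissibility of $(f,\varphi)$, the colour $\varphi(i,1)$ is not red either.

\medskip\noindent{\bf Claim 3.} If both entries of a label $b$ have width at least $s_2$, then so has $\varphi(b)$.

Otherwise, $\varphi(b)=h(i)$ with $s_i<s_2$. Label the cut edges of $G_{h(i)}$ by $b$ and the other edges by $(i,i)$. This is light by Lemma~\ref{lem:light}(2), a contradiction.

\medskip
It remains to show that $\varphi(1,2)$ is red. Suppose that $\varphi(1,2)=h(i)=:j$ with $i\neq1$. By Claim~3 we have $s_j=s_i=s_2$.

\medskip\noindent{\bf Case 1.} $s_2=k$. Label the cut edges of $G_j$ by $(1,2)$ and the other edges by $(i,1)$. This is light by Lemma~\ref{lem:light}(2), and $f(i,1)=j$ by Claim~2, a contradiction.

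\medskip\noindent{\bf Case 2.} $s_2<k$. Then red is the only colour of width $k$. Let $I:=\{l\in[q] : s_l=s_2\}$. By Claims~2 and~3, the map $l\mapsto\varphi(l,1)$ sends $I$ to $I$.

We show that it is injective. Suppose that $\varphi(l,1)=\varphi(l',1)=h(l'')$ for $l,l',l''\in I$ with $l\neq l'$. We may assume that $l\neq l''$. In $G_{h(l'')}$, label $Z$ by $(l,1)$, the other cut edges by $(l',1)$, and all remaining edges by $(l'',1)$. This is light by Lemma~\ref{lem:light}(1). Since $f(l'',1)=h(l'')$, it contradicts admissibility.

Hence the map is onto, and $\varphi(l,1)=j$ for some $l\in I$. In $G_j$, label $Z$ by $(1,2)$, the other cut edges by $(l,1)$, and all remaining edges by $(i,1)$. This is again light by Lemma~\ref{lem:light}(1), and contradicts admissibility. We conclude that~\eqref{eq:goal} holds.
\end{proof}

\section{The Reduction}\label{sect:red}
We reduce from positive 1-in-3-SAT, where every clause has three distinct variables and every variable occurs in three clauses. This problem is NP-complete; it is the restricted exact cover problem of~\cite{Gonzalez}. The clause gadget and the variable gadget below depend only on $H_1,\dots,H_r$.

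\subsection{The clause gadget}
We use the layers $0$ and $(t,1),\dots,(t,n)$ for $t\in\{1,2,3\}$. The sequence $0,(t,1),\dots,(t,n)$ is called \emph{arm $t$}. On arm $t$, a $2$-label $(a,b)$ stands for the $3$-label with $a$ in coordinate $t$ and $b$ in the other two coordinates. Let $B$ be the disjoint union of the following layered $3$-labelled graphs:
\begin{itemize}
\item[(a)] for every $j\in[r]$ and every light $3$-labelling of $G_j$, a copy in layer $0$;
\item[(b)] for every arm, every ordered pair $(p,p')$ of consecutive layers on it, every $j\in[r]$, every independent set $U$ in $G_j$, and every light $2$-labelling of $G_j$, a copy with $U$ in layer $p'$ and all other vertices in layer $p$;
\item[(c)] a single edge in layer $0$ for every $3$-label, and, for every arm and every $2$-label, a single edge within each of its layers and between any two of its consecutive layers.
\end{itemize}
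Then $B$ is light. Let $C$ be the union of the family given by Lemma~\ref{lem:canon} for $B$ and $r$ colours; it is locally light. The \emph{end} $E_t$ of $C$ is the subgraph induced on layer $(t,n)$. We view it as a $2$-labelled graph, and every $2$-label occurs in it. Edges of $C$ join equal or consecutive layers, so different ends have distance at least $2n$.

\begin{lemma}\label{lem:clause}
Suppose that an $r$-colouring of $C$ has no $H_j$ in colour $j$ for any $j$, and is canonical on each end $E_t$, with behaviour $g_t\colon[q]^2\to[r]$. Then $\val(g_t)=1$ for exactly one $t$.
\end{lemma}
\begin{proof}
Choose a canonical copy of $B$ in $C$, and let $f$ be its behaviour on layer $0$. By (a), and since $H_j\subseteq G_j$, the function $f$ is admissible.

Fix an arm $t$. The copy has a binary behaviour on every layer of this arm. On the first layer it is $f_t$, and on the last layer it is $g_t$. Let $\psi$ and $\psi'$ be the behaviours on two consecutive layers, and let $\varphi$ be the behaviour on the edges between them. By (b), both $(\psi,\varphi)$ and $(\psi',\varphi)$ are admissible. Proposition~\ref{prop:uip} gives $\val(\psi)=\val(\varphi)=\val(\psi')$. Hence $\val(g_t)=\val(f_t)$, and the statement follows from Proposition~\ref{prop:one}.
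\end{proof}

\subsection{The variable gadget}
Let $Q$ be the disjoint union of $E_1,E_2,E_3$, viewed as a $2$-labelled graph with a single layer. It is locally light. The \emph{value} of a canonically coloured copy of $Q$ is the value of its behaviour. Let $\cQ$ be the family given by Lemma~\ref{lem:canon} for $Q$ and $r$ colours, and let $W$ be its union.

Attaching several clause gadgets to the same copy of $Q$ might create forbidden subgraphs. We therefore need a graph in which copies of $W$ far outnumber the edges, so that each copy has to be used only once.

\begin{lemma}\label{lem:dense}
For every $D$ there is a non-empty free family $\cW$ of copies of $W$ whose union $P$ satisfies $|\cW|\cdot|E(W)|\geq D\cdot|E(P)|$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:canon} to $W$ with $D$ colours. It suffices to find a non-empty subfamily such that every edge of its union lies in at least $D$ of its members. If there is none, we can repeatedly remove an edge that lies in at least one and in fewer than $D$ of the remaining members, together with these members, until no member is left.

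Colour the edges that were never removed arbitrarily, and the others in the reverse order of their removal. When we reach an edge $e$, all other edges of the members removed with $e$ are already coloured. Every label occurs at least twice in $W$, so in each of these members we can pick another edge with the label of $e$. Give $e$ a colour that differs from the colours of the fewer than $D$ picked edges. Then no member is canonical, a contradiction.
\end{proof}

Let $\cW$ and $P$ be as in the lemma, for a constant $D$ that we choose below. Every member of $\cW$ comes with its copy of the family $\cQ$. For every $r$-colouring $\chi$ of $P$, each member of $\cW$ contains a canonical copy of $Q$ from this family. So we may fix $\val(\chi)\in\{0,1\}$ such that at least half of the members contain one of value $\val(\chi)$. Canonical copies of this value are called \emph{typical for $\chi$}.

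\begin{lemma}\label{lem:slots}
If $D$ is sufficiently large, then there are a number $M$ and copies $Q_{t,o,u}$ of $Q$, for $t,o\in[3]$ and $u\in[M]$, taken from the families $\cQ$ of pairwise different members of $\cW$, with the following property. For all $r$-colourings $\chi_1,\chi_2,\chi_3$ of $P$ and all $o_1,o_2,o_3\in[3]$ there is a $u$ such that $Q_{t,o_t,u}$ is typical for $\chi_t$ for all $t\in[3]$.
\end{lemma}
\begin{proof}
Let $M:=\lfloor|\cW|/36\rfloor$ and $\nu:=|\cQ|$. Choose the copies one after the other, in increasing order of $u$. Each time, pick uniformly at random an unused member of $\cW$, and then one of its $\nu$ copies of $Q$. At most a quarter of the members are ever used. So, whatever the earlier choices, the next copy is typical for a given colouring with probability at least $1/(4\nu)$. By the union bound, the property fails with probability at most
\[
27\,r^{3|E(P)|}\big(1-(4\nu)^{-3}\big)^M .
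\]
We have $M\geq D|E(P)|/(36|E(W)|)-1$, and $\nu$ and $W$ do not depend on $D$. So the bound is smaller than $1$ for large $D$.
\end{proof}

The random choice only serves to show that one fixed gadget exists; the reduction itself is deterministic.

\subsection{Proof of the complexity classification}
We can now prove Theorem~\ref{thm:main}. Membership in coNP is clear. Given an instance $\Phi$ of our variant of 1-in-3-SAT, we construct a graph $G$ as follows. For every variable $x$ take a copy $P_x$ of $P$. Consider a clause $(x_1,x_2,x_3)$, and suppose that it is the $o_t$-th clause containing $x_t$. For every $u\in[M]$ add a copy of $C$, and for each $t$ identify its end $E_t$ with the part $E_t$ of $Q_{t,o_t,u}$ in $P_{x_t}$. The graph $G$ has bounded degree and can be computed in polynomial time. We show that $\Phi$ is satisfiable if and only if $G\not\to(H_1,\dots,H_r)$.

\medskip
First suppose that $G$ has a colouring with no $H_j$ in colour $j$ for any $j$. Let $\chi_x$ be its restriction to $P_x$, and assign to $x$ the truth value $\val(\chi_x)$. For every clause $(x_1,x_2,x_3)$, Lemma~\ref{lem:slots} provides a copy of $C$ whose ends are canonical and have the values $\val(\chi_{x_1})$, $\val(\chi_{x_2})$, and $\val(\chi_{x_3})$. By Lemma~\ref{lem:clause}, exactly one of these is $1$. So $\Phi$ is satisfiable.

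\medskip
Conversely, fix a satisfying assignment. Colour $P_x$ by the first coordinate of its labels if $x$ is true, and by the second otherwise. Colour the copies of $C$ for a clause $(x_1,x_2,x_3)$ by the coordinate $t$ for which $x_t$ is true. By the convention for the labels on the arms, these colourings agree on the ends.

We claim that $G$ is locally light. Disjoint unions of light graphs are light, so it suffices to consider a connected subgraph $K$ with at most $n$ vertices. Since different ends of $C$ have distance at least $2n$, the graph $K$ meets at most one $P_x$. If it meets none, it lies in a copy of $C$ and is light.

Otherwise, $K$ is a subgraph of the graph $P_x^+$ that consists of $P_x$ and the copies of $C$ attached to it, with their other two ends deleted. In $P_x^+$, each $Q_{t,o,u}$ is enlarged by at most one copy of $C$. The enlarged graph is the disjoint union of a subgraph of $C$ and the two other parts of $Q$, so it is locally light. As $\cQ$ is free, the corresponding enlargement of each member of $\cW$ is locally light. As $\cW$ is free, $P_x^+$ is locally light. Hence $K$ is light, which proves the claim.

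So there is no $H_j$ in colour $j$ for $j\leq q$. The colours $j>q$ are not used, and the corresponding graphs $H_j$ have an edge. Therefore $G\not\to(H_1,\dots,H_r)$. \qed

\section{Future Work}
Theorem~\ref{thm:main} does not complete the classification of arrowing problems: it leaves the case where at most one of the graphs contains a cycle. For $H_1=\dots=H_r$, this is the case of forests. Forests have width one, so their colours cannot occur in a canonical behaviour, and our method does not apply. The tractable cases listed in the introduction all lie in this range.

We ask whether every remaining arrowing problem is in P or coNP-complete. A natural first case is $H_1=H_2=T$ for a tree $T$ that is not a star. We also ask whether Theorem~\ref{thm:main} holds for induced copies. Here the difficulty is that the graphs $G_j$ of largest width need not contain $H_j$ as an induced subgraph.

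\begin{thebibliography}{99}
\bibitem{BFHP} A.~Barsukov, R.~Feller, M.~Hadek, and D.~Perinti. Cut-homotopies and the complexity of edge-coloring problems. arXiv:2607.09631, 2026.
\bibitem{BMP} A.~Barsukov, A.~Mottet, and D.~Perinti. Edge-coloring problems with forbidden patterns and planted colors. arXiv:2507.19000, 2025.
\bibitem{BB} M.~Bodirsky and B.~Bodor. A complexity dichotomy in spatial reasoning via Ramsey theory. \emph{ACM Transactions on Computation Theory}, 2024.
\bibitem{BM} M.~Bodirsky and A.~Mottet. A dichotomy for first-order reducts of unary structures. \emph{Logical Methods in Computer Science}, 14(2), 2018.
\bibitem{BL} S.~Boyadzhiyska and T.~Lesgourgues. On the use of senders for asymmetric tuples of cliques in Ramsey theory. \emph{Journal of Combinatorial Theory, Series B}, 2024.
\bibitem{Burr} S.~A. Burr. On the computational complexity of Ramsey-type problems. In \emph{Mathematics of Ramsey Theory}. Springer, 1990.
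\bibitem{BEL} S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz. On graphs of Ramsey type. \emph{Ars Combinatoria}, 1, 1976.
\bibitem{BNR} S.~A. Burr, J.~Ne\v{s}et\v{r}il, and V.~R\"odl. On the use of senders in generalized Ramsey theory for graphs. \emph{Discrete Mathematics}, 54, 1985.
\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 17, 1966.
\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM Journal on Computing}, 28(1), 1998.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{Gonzalez} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoretical Computer Science}, 38, 1985.
\bibitem{Hassan} Z.~R. Hassan. The complexity of $(P_3,H)$-arrowing and beyond. In \emph{Proceedings of MFCS}, 2024.
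\bibitem{HHR} Z.~R. Hassan, E.~Hemaspaandra, and S.~Radziszowski. The complexity of $(P_k,P_\ell)$-arrowing. In \emph{Proceedings of FCT}, 2023.
\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. On a probabilistic graph-theoretical method. \emph{Proceedings of the American Mathematical Society}, 72, 1978.
\bibitem{RR} C.~Reiher and V.~R\"odl. The girth Ramsey theorem. arXiv:2308.15589, 2023.
\bibitem{RS} V.~R\"odl and M.~Siggers. On Ramsey minimal graphs. \emph{SIAM Journal on Discrete Mathematics}, 22(2), 2008.
\end{thebibliography}

\end{document}
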